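\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\step}[1]{\medskip\noindent\underline{\it Step #1.}\ }

\begin{document}

\title[Compactness of Poincar\'e--Einstein fillings in dimension 4]
{A short proof of compactness for Poincar\'e--Einstein fillings in dimension 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the compactness theorem of Chang and Ge for conformally compact
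Einstein $4$-manifolds. The main step is an estimate on a single filling: the asymptotic
volume ratio at a point tends to one as the point approaches the conformal infinity, at a
rate that depends only on the boundary metric. This estimate replaces the Liouville theorem
for fillings of $\R^3$. The proof needs no $\varepsilon$-regularity theorem and no
injectivity radius estimate, and it applies to boundary metrics that are compact in
$C^{4,\alpha}$.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction and statement of results}

Let $X$ be a compact connected smooth $4$-manifold with boundary $M$. A metric $g^+$ on the
interior of $X$ is \emph{conformally compact Einstein} (CCE) if
\[
\Ric_{g^+}=-3g^+
\]
and $g=\rho^2g^+$ extends to a smooth metric on $X$ for some smooth defining function $\rho$
of $M$. The conformal class of $\hat g=g|_{TM}$ is the \emph{conformal infinity} of $g^+$.
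When the Yamabe constant $Y(M,[\hat g])$ is positive, each smooth metric in this class is
the boundary value of exactly one compactification with zero scalar curvature, the
\emph{scalar flat adapted metric} (see Section~\ref{s:adapted}).

Conformal classes close to the round one on $S^3$ have CCE fillings, by Graham--Lee
\cite{GL}, and fillings need not be unique, by Hawking--Page \cite{HP}. To produce fillings
by a continuity method one needs to know that they cannot degenerate while their conformal
infinities stay in a compact set. The obstacle is the third order term in the expansion of
$g^+$ at $M$, which is not locally determined by $\hat g$. The compactness theorems of
\cite{CG0,CGQ} assume some control of this term. Chang and Ge \cite{CG} replaced that
assumption by a conformally invariant one. Our purpose is to give a short proof of their
theorem. As usual, a family of metrics is called compact if every sequence in it has a
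subsequence converging to a metric.

\begin{atheorem}\label{thmA}
Let $X$ be oriented, let $g_i^+$ be CCE metrics on $X$, and let $\hat g_i$ be smooth
representatives of their conformal infinities. Assume that
\begin{enumerate}
\item $\{\hat g_i\}$ is compact in $C^{k,\alpha}$ for some $k\ge4$ and $0<\alpha<1$, and
$Y(M,[\hat g_i])\ge C_0>0$;
\item $\int_X|W_{g_i^+}|^2\,dv_{g_i^+}\le C_1$;
\item $H_2(X,\Z)=0$ and $H^2(X,\Z)=0$.
\end{enumerate}
Then, after pulling back by diffeomorphisms of $X$ that fix $M$ pointwise, the scalar flat
adapted metrics $g_i$ are compact in $C^{k,\alpha'}(X)$ for every $\alpha'\in(0,\alpha)$.
\end{atheorem}

This contains \cite[Theorem A]{CG}, where it is also assumed that $k\ge6$ and that
$\hat g_i$ has positive scalar curvature. Condition (2) is used at one point only and can be
removed by quoting \cite{CN}; see Remark~\ref{r:CN}.

We now compare with the earlier proofs. The argument of \cite{CG} is by blow-up. It uses
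lower bounds for two Escobar--Yamabe constants, an $\varepsilon$-regularity theorem up to
the boundary, injectivity radius estimates, decay estimates on the blow-up limit, and a
passage to the Fefferman--Graham compactification and back \cite{WZ}. Its core is a
Liouville theorem: a filling of flat $\R^3$ with suitable decay is hyperbolic. Recently
Loren \cite{Lo}, and independently Mazurowski--Wang--Yao--Zhou in notes \cite{MWYZ} on an
AI-generated argument, have given new proofs of the Liouville theorem. The one in
\cite{MWYZ} is much simpler than the original and needs no decay; for compactness those
notes rely on \cite{CG}. They also report a strengthened version of \cite{CG}, which we have
not seen. Loren proves compactness for $X=B^4$ and $k\ge6$ without condition (2). He uses his
Liouville theorem, the Escobar--Yamabe bounds, the injectivity radius estimates and an
elliptic bootstrap.

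Here we obtain the rigidity before taking any limit. Let $\mathcal V(T)$ be the volume of a
ball of radius $T$ in $\mathbb H^4$, and let $B^+(p,T)$ denote a ball of $g^+$. By the
Bishop--Gromov theorem the \emph{asymptotic volume ratio}
$\Theta(p)=\lim_{T\to\infty}\vol B^+(p,T)/\mathcal V(T)$ exists, and
\begin{equation}\label{BG}
\Theta(p)\,\mathcal V(T)\le\vol B^+(p,T)\le\mathcal V(T)\qquad\text{for all }T>0 .
\end{equation}
We write $Y_*=6(2\pi^2)^{2/3}$ for the Yamabe constant of the round $S^3$.

\begin{atheorem}\label{thmB}
Let $g^+$ be CCE, let $\hat g$ have positive scalar curvature, and let $\rho^2g^+$ be the
scalar flat adapted metric. Then for every interior point $p$ and every $\varepsilon>0$,
\[
\Theta(p)^{2/3}\ge\frac{Y(M,[\hat g])}{Y_*}
\qquad\text{and}\qquad
\Theta(p)^{2/3}\ge1-\varepsilon-C_\varepsilon\,\rho(p)^{1/2}.
\]
The constant $C_\varepsilon$ does not depend on the filling. It is uniform when $\hat g$
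ranges over a $C^0$ compact family with $Y(M,[\hat g])\ge C_0>0$.
\end{atheorem}

The first inequality is due to Li--Qing--Shi \cite{LQS}, following Dutta--Javaheri
\cite{DJ}. They build a test function $\psi$ on $M$ from the distance to $p$. We reprove
their inequality by the method of \cite{MWYZ}, which uses the weak Laplacian comparison and
volumes of balls to avoid any study of the cut locus. The second inequality is, to our
knowledge, new. It comes from the observation that
\[
\oint_M\psi^4\le4\pi^2\rho(p).
\]
So $\psi$ concentrates as $\rho(p)\to0$, and a concentrating function cannot have Yamabe
quotient much below $Y_*$.

With Theorem~\ref{thmB}, a boundary blow-up limit is hyperbolic by the equality case of
Bishop--Gromov, and an interior one has Euclidean volume growth. No analysis on a
noncompact conformal infinity is needed. The rest of the proof is shortened by blowing up at
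the scale of coordinate charts, as in Anderson's harmonic radius argument \cite{An90}. Then
the limit cannot collapse, and a single Schauder bootstrap gives both the convergence of the
blow-up sequence and the final $C^{k,\alpha}$ bound. Interior bubbles are excluded, as in
\cite{CG}, by known theorems on Ricci flat ALE spaces. No result of \cite{CG,Lo,MWYZ} is
assumed.

The paper is organized as follows. Section~\ref{s:adapted} collects the properties of the
adapted metric. Theorem~\ref{thmB} is proved in Section~\ref{s:volume}.
Section~\ref{s:reg} contains the Schauder estimates, and Section~\ref{s:rigid} a rigidity
lemma for the half space. Theorem~\ref{thmA} is proved in Section~\ref{s:proof}.

\section{Scalar flat adapted metric}\label{s:adapted}

A subscript $+$ refers to $g^+$, a hat to $\hat g$, and unmarked quantities to the adapted
metric $g$. We write $\oint$ for integration over $M$ with respect to $dv_{\hat g}$. Let $x$
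be the geodesic defining function of $\hat g$. On a collar $[0,x_0]\times M$ we have
\cite{Gr}
\begin{equation}\label{collar}
g^+=x^{-2}(dx^2+\hat g_x),\qquad \hat g_x=\hat g+O(x^2),\qquad
dv_{\hat g_x}=\Big(1-\frac{\hat R}{8}x^2+O(x^3)\Big)dv_{\hat g},
\end{equation}
where $\hat g_x$ is smooth up to $x=0$. We extend $x$ to a defining function on $X$, larger
than $x_0$ outside the collar. We first recall a result of Lee.

\begin{theo}[{\cite[Sections 4 and 5]{Lee}}]\label{t:Lee}
There is a positive function $V=x^{-1}+O(x)$ with $\Delta_+V=4V$. The function
$V^2-|\nabla V|_+^2$ is superharmonic for $g^+$ and extends continuously to $M$ with
boundary value $\hat R/6$.
\end{theo}

The function $P$ in the next lemma, and its superharmonicity, are due to Chen--Lai--Wang
\cite{CLW}; see also \cite[Section 2.3]{CG}.

\begin{lemm}\label{l:adapted}
Suppose $\hat R\ge\kappa>0$. Then there is a unique scalar flat compactification
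$g=\rho^2g^+$ with boundary metric $\hat g$. The smooth function $P=-\frac12\Delta\rho$
satisfies
\begin{equation}\label{system}
\rho P=1-|\nabla\rho|^2,\qquad 2\nabla^2\rho=-\rho\Ric-Pg,\qquad dP=\Ric(\nabla\rho,\cdot).
\end{equation}
Moreover $P\ge0$, $|\nabla\rho|\le1$, and
$\vol(X,g)\le\frac32(6/\kappa)^{1/2}\vol(M,\hat g)$.
\end{lemm}

\begin{proof}
By Theorem~\ref{t:Lee} and the maximum principle, $V^2-|\nabla V|_+^2\ge\kappa/6$. Hence
\[
(\Delta_++2)V^{-1}=-2V^{-3}\big(V^2-|\nabla V|_+^2\big)<0 .
\]
By conformal covariance, $1/(xV)$ is a positive supersolution for the conformal Laplacian of
$x^2g^+$, equal to $1$ on $M$. So the Dirichlet problem for this operator with boundary
value $1$ has a unique solution $u$, which is smooth on $X$ and satisfies $0<u\le1/(xV)$.
Then $\rho=ux$ gives the adapted metric, and
\begin{equation}\label{rhoV}
\rho\le V^{-1}\le(6/\kappa)^{1/2}.
\end{equation}

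The Einstein equation for $\rho^{-2}g$ reads
\[
\rho\Ric+2\nabla^2\rho+\big(\Delta\rho+3\rho^{-1}(1-|\nabla\rho|^2)\big)g=0 .
\]
Its trace is the first identity in \eqref{system}, and substituting back gives the second.
The third follows by differentiating the first and using the second. Since $\Ric$ is
divergence free and trace free,
\[
\Delta P=\langle\Ric,\nabla^2\rho\rangle=-\tfrac12\rho|\Ric|^2\le0 .
\]
Write $\rho=x+ax^2+O(x^3)$. Then $a\le0$, because $\rho\le V^{-1}=x+O(x^3)$. Also
$|\nabla\rho|=|\nabla\log\rho|_+=1+ax+O(x^2)$, so $P=-2a\ge0$ on $M$. Therefore $P\ge0$ on
$X$, which gives $|\nabla\rho|\le1$.

Finally, integrating $\Delta\rho$ and $\rho\Delta\rho$ over $X$ gives $2\int P=\vol(M)$ and
$3\int\rho P=\vol(X)$. The volume bound follows from \eqref{rhoV}.
\end{proof}

If we only know that $Y(M,[\hat g])>0$, we choose $\hat g'=e^{2\omega}\hat g$ with positive
scalar curvature and let $g'$ be its adapted metric. A metric $u^2g'$ is scalar flat exactly
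when $u$ is harmonic for $g'$. So $\hat g$ also has a unique adapted metric, namely
\begin{equation}\label{change}
g=u^2g',\qquad \Delta_{g'}u=0,\qquad u|_M=e^{-\omega}.
\end{equation}

Let $\nu$ be the inward unit normal of $M$ and $H$ the mean curvature, normalized so that
$H=3$ for the unit ball of $\R^4$.

\begin{lemm}\label{l:bdy}
On $X$ we have $\Delta\Ric=\Rm*\Ric$. On $M$ we have $H=\frac32P$ and
\begin{gather}
\Ric(\nu,\nu)=\tfrac34P^2-\tfrac12\hat R,\qquad
\Ric|_{TM}=2\widehat{\Ric}-\big(\tfrac12\hat R+\tfrac14P^2\big)\hat g,\label{dirichlet}\\
\Ric(\nu,e)=e(P)\quad\text{for }e\in TM.\label{codazzi}
\end{gather}
\end{lemm}

\begin{proof}
A conformally Einstein $4$-metric is Bach flat, and the first equation is the Bach equation
for a scalar flat metric \cite{TV}. On $M$, \eqref{system} gives $\nabla\rho=\nu$,
$\nabla^2\rho=-\frac12Pg$ and \eqref{codazzi}. So the second fundamental form is
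$\frac12P\hat g$. The Cotton tensor of $g^+$ vanishes, so $W(\nabla\rho,\cdot,\cdot,\cdot)$
is, up to sign, $\rho$ times the Cotton tensor of $g$. In particular
$W(\nu,\cdot,\cdot,\cdot)=0$ on $M$. The contracted Gauss equation then becomes
\[
\Ric|_{TM}=\widehat{\Ric}+\tfrac12\big(\Ric|_{TM}+\Ric(\nu,\nu)\hat g\big)-\tfrac12P^2\hat g .
\]
This equation and its trace give \eqref{dirichlet}.
\end{proof}

\section{Volume ratio near the conformal infinity}\label{s:volume}

\subsection{Reduction of Theorem~\ref{thmB} to three relations on the boundary}

\begin{prop}\label{p:psi}
In the setting of Theorem~\ref{thmB}, let $t=d_{g^+}(p,\cdot)$. The function
$\psi=(x\cosh t)^{-1/2}$ extends to a positive Lipschitz function on $M$, and
\begin{align}
\oint\psi^6&=2\pi^2\,\Theta(p),\tag{a}\label{a}\\
\oint\big(8|\hat\nabla\psi|^2+\hat R\psi^2\big)&\le6\oint\psi^6,\tag{b}\label{b}\\
\oint\psi^4&\le4\pi^2\rho(p).\tag{c}\label{c}
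\end{align}
\end{prop}

All three are equalities at the center of the hyperbolic ball with $\hat g$ the unit round
metric, where $\psi=1$ on $M$ and $\rho(p)=\frac12$.

\begin{proof}[Proof of Theorem~\ref{thmB}]
Norms are taken on $(M,\hat g)$. By \eqref{a} and \eqref{b},
\begin{equation}\label{quot}
8\|\hat\nabla\psi\|_2^2+\oint\hat R\psi^2\le Y_*\,\Theta(p)^{2/3}\,\|\psi\|_6^2 .
\end{equation}
This gives the first inequality. For the second we use Aubin's theorem \cite{Au}: for each
$\varepsilon>0$ there is $B_\varepsilon$ such that
\[
(1-\varepsilon)Y_*\|f\|_6^2\le8\|\hat\nabla f\|_2^2+B_\varepsilon\|f\|_2^2
\qquad\text{for all }f\in H^1(M).
\]
If this holds for one metric with $\varepsilon/2$, it holds with $\varepsilon$ and twice the
constant for all $C^0$ close metrics. So $B_\varepsilon$ is uniform on $C^0$ compact
families. Taking $f=\psi$ and using \eqref{quot} and $\hat R>0$, we get
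\[
1-\varepsilon\le\Theta(p)^{2/3}+\frac{B_\varepsilon}{Y_*}\,\frac{\|\psi\|_2^2}{\|\psi\|_6^2}.
\]
By \eqref{c} and the Cauchy--Schwarz inequality,
$\|\psi\|_2^2\le2\pi\vol(M)^{1/2}\rho(p)^{1/2}$. By \eqref{a} and the first inequality,
$\|\psi\|_6^2\ge(2\pi^2)^{1/3}(Y(M,[\hat g])/Y_*)^{1/2}$. The theorem follows.
\end{proof}

\subsection{Proof of Proposition~\ref{p:psi}}

In this subsection constants may depend on $g^+$, $\hat g$ and $p$; none of them appears in
\eqref{a}--\eqref{c}. We shrink the collar so that it does not contain $p$, and write its
points as $(x,z)$. We use the Laplacian comparison $\Delta_+t\le3\coth t$, which holds
weakly on the complement of $p$. Steps 1--3 are a version, for compact $M$, of the argument
in \cite{MWYZ}.

\step{1}\emph{Near $M$ we have $C^{-1}\le\psi\le C$ and, almost everywhere,}
\begin{equation}\label{lip}
|\nabla_z\psi|_{\hat g}\le C,\qquad|\p_x\psi|\le Cx .
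\end{equation}
By \eqref{collar} the distance from $(x,z)$ to $\{x=x_0\}$ is $\log(x_0/x)$. So
$|t+\log x|\le C$ on the collar, which bounds $\psi$ above and below.

Let $q$ be a point of the collar at which $t$ is differentiable, and let $\gamma(s)$ be the
unit speed minimizing geodesic from $p$ to $q$. Consider the last arc of $\gamma$ in the
collar. Write the covector dual to $\dot\gamma$ as $\zeta_0\,dx+\zeta$ with $\zeta\in T^*M$;
at $q$ it equals $dt$. Put $Q=|\zeta|^2_{\hat g_x}$, so that $x^2(\zeta_0^2+Q)=1$. In
Hamilton's equations for $\frac12x^2(\zeta_0^2+Q)$, the contributions of $\dot z$ and
$\dot\zeta$ to $\dot Q$ cancel. Hence
\[
|\dot Q|=\big|(\p_x\hat g_x^{-1})(\zeta,\zeta)\,\dot x\big|\le CxQ\le Ce^{-s}Q,
\]
where we used $|\dot x|\le x$ and $t(\gamma(s))=s$. At the start of the arc
$Q\le x_0^{-2}$. So $Q\le C$ on the whole arc, and $|\nabla_zt|\le C$ at $q$.

It follows that $\dot x/x=x\zeta_0=\pm(1-x^2Q)^{1/2}$ does not vanish on the part of the arc
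in $\{x\le x_1\}$, for some $x_1>0$ independent of $q$. The arc enters this region with $x$
decreasing, so the sign is negative. Thus $x\p_xt=-1+O(x^2)$ at $q$ if $x(q)\le x_1$. As
$\tanh t=1+O(x^2)$,
\[
-2x\,\p_x\log\psi=1+\tanh t\cdot x\p_xt=O(x^2).
\]
This proves \eqref{lip}. In particular $\psi$ is Lipschitz up to $M$.

\step{2}\emph{Proof of \eqref{a}.}
A point of the collar lies in $B^+(p,T)$ exactly when $x\psi(x,z)^2\cosh T>1$. For large
$T$ this is the region
\[
x>\frac{1+o(1)}{\psi(0,z)^2\cosh T},
\]
with $o(1)$ uniform in $z$. Integrating $dv_+=x^{-4}(1+O(x^2))\,dx\,dv_{\hat g}$, we find
$\vol B^+(p,T)\sim\frac13\cosh^3T\oint\psi^6$. Since
$\mathcal V(T)\sim\frac{2\pi^2}3\cosh^3T$, we obtain \eqref{a}.

\step{3}\emph{Proof of \eqref{b}.}
The Laplacian comparison, applied to $F=(\cosh t)^{-1/2}=x^{1/2}\psi$, and a computation
from \eqref{collar} give
\[
-\Delta_+F-\tfrac54F\le\tfrac34F^5\ \text{ weakly},\qquad
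-\Delta_+x^{1/2}-\tfrac54x^{1/2}=\Big(\frac{\hat R}8+O(x)\Big)x^{5/2}.
\]
Let $\eta(x)$ be a cut-off function with compact support in $(0,x_1)$ and $0\le\eta\le1$.
Testing the inequality with $\eta F$, we get
\[
\int\Big[x\,\langle\nabla\psi,\nabla(\eta\psi)\rangle_+
+x^3\eta\Big(\Big(\frac{\hat R}8+O(x)\Big)\psi^2-\frac34\psi^6\Big)\Big]dv_+\le0 .
\]
Define
\[
E(x)=\oint\Big(|\nabla_z\psi|_{\hat g}^2+\frac{\hat R}8\psi^2-\frac34\psi^6\Big)(x,z).
\]
By \eqref{lip}, the term containing $\eta'$ is at most $C\int|\eta'|\,dx$ in absolute value.
The term $\eta(\p_x\psi)^2$ has a favorable sign, and the errors are bounded. Hence
\begin{equation}\label{log}
\int_0^{x_1}\eta(x)E(x)\,\frac{dx}x\le C+C\int_0^{x_1}|\eta'|\,dx .
\end{equation}
As $x\to0$, $\psi(x,\cdot)$ converges to $\psi(0,\cdot)$ uniformly and weakly in $H^1(M)$.
So $E(0)\le\liminf_{x\to0}E(x)$. If $E(0)>0$, then $E\ge E(0)/2$ on some interval
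$(0,x_2)$. Taking cut-off functions that increase to $1$ on this interval, with
$\int|\eta'|=2$, we contradict \eqref{log}. Thus $E(0)\le0$, which is \eqref{b}.

\step{4}\emph{Proof of \eqref{c}.}
We compare with the Green's function of the conformal Laplacian of $\mathbb H^4$, in the
manner of Cheeger--Yau \cite{CY}. The function $f=\sinh^{-2}t$ is decreasing in $t$ and
solves $f''+3\coth t\,f'+2f=0$. Also $-2\pi^2t^3f'\to4\pi^2$ as $t\to0$. So the Laplacian
comparison gives
\[
-\Delta_+f-2f\le4\pi^2\delta_p
\]
in the sense of distributions. Put $G=f/\rho$. Since $g$ is scalar flat,
$\Delta G\,dv_g=\rho(\Delta_++2)f\,dv_+$. Therefore
\begin{equation}\label{flux}
\int_X\langle\nabla G,\nabla\eta\rangle\,dv_g\le4\pi^2\rho(p)\,\eta(p)
\end{equation}
for every smooth $\eta\ge0$ with compact support in the interior. Near $M$,
\[
G=\frac{x^2}{\rho}\cdot\frac{\psi^4}{1-x^2\psi^4},
\qquad\text{so that}\qquad \p_xG=\psi^4+O(x)
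\]
by \eqref{lip}. Take $\eta=\eta(x)$ increasing from $0$ to $1$ on $[\epsilon,2\epsilon]$ and
equal to $1$ further inside. As $\epsilon\to0$, the left side of \eqref{flux} tends to
$\oint\psi^4$. This proves \eqref{c} and the proposition. \qed

\section{Regularity properties of the scalar flat adapted metric}\label{s:reg}

We say that a sequence of complete connected Riemannian manifolds with boundary is
\emph{$C^{k,\alpha}$ bounded} if there are $\sigma,\Lambda>0$ with the following property.
Every metric ball of radius $\sigma$ lies in a chart, onto the unit ball or half ball, in
which $\Lambda^{-1}\delta\le g\le\Lambda\delta$ and $\|g_{ab}\|_{C^{k,\alpha}}\le\Lambda$.
We recall the basic convergence theorem.

\begin{theo}[{\cite[Theorem 3.1.1]{AKKLT}}]\label{t:conv}
A $C^{k,\alpha}$ bounded sequence $(X_i,g_i,p_i)$ has a subsequence that converges to a
complete $C^{k,\alpha}$ Riemannian manifold $(X_\infty,g_\infty,p_\infty)$, with possibly
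empty boundary, in the following sense. There are diffeomorphisms $F_i$ from open sets
exhausting $X_\infty$ onto open sets of $X_i$, such that $F_i^{-1}(p_i)\to p_\infty$ and
$F_i^*g_i\to g_\infty$ in $C^{k,\alpha'}_{loc}$ for all $\alpha'<\alpha$.
\end{theo}

We also use a standard consequence of the transformation law for Christoffel symbols:
\begin{itemize}
\item[$(*)$] an isometry between two uniformly positive metrics with coefficients bounded in
$C^{m,\alpha}$, $m\ge1$, is bounded in $C^{m+1,\alpha}$.
\end{itemize}

An \emph{$r$-chart} at $p\in(X,g)$ is a $C^{4,\alpha}$ diffeomorphism $\xi$ from a
neighborhood of $p$ onto a set $D=\{|\xi|<1,\ \xi^0\ge-d\}\subset\R^4$, with $d\ge0$, such
that
\[
\xi(p)=0,\qquad \|r^{-2}g_{ab}-\delta_{ab}\|_{C^{3,\alpha}(D)}\le\tfrac1{100}.
\]
Restricting and dilating an $r$-chart gives an $r'$-chart for each $r'<r$. Let
$\mathfrak r(g)$ be the supremum of the $r$ for which every point has an $r$-chart. Since
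$X$ is compact and $g$ is smooth, $0<\mathfrak r(g)<\infty$.

\begin{prop}\label{p:reg}
Let $g_i$ be scalar flat adapted metrics whose boundary metrics are compact in
$C^{k,\alpha}$, $k\ge4$. If $r_i<\min\{1,\mathfrak r(g_i)\}$, then the sequence
$(X,r_i^{-2}g_i)$ is $C^{k,\alpha}$ bounded.
\end{prop}

The idea of treating the Bach equation as a boundary value problem in harmonic coordinates
is due to Anderson \cite{An03}. The Neumann conditions \eqref{neumann} are those of
\cite{AKKLT}, with one extra term. A bootstrap of the same kind is used in \cite{Lo}.

\begin{proof}
Write $g$ for $r_i^{-2}g_i$; it is again an adapted metric, so Lemma~\ref{l:bdy} applies to
it. All bounds and all sizes of neighborhoods below are independent of $i$. We construct a
chart around a point $q\in M$. At points a definite distance from $M$ the same argument
works with the boundary conditions omitted, and the two kinds of charts give the
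proposition. Greek indices run over $1,2,3$.

\step{1}\emph{Harmonic coordinates.}
Dilating a chart of a fixed finite atlas of $M$ by $1/r_i$, we get coordinates $z$ on $M$,
centered at $q$, in which $\hat g$ is bounded in $C^{k,\alpha}$. Let $\xi$ be an $r_i$-chart
of $g_i$ at $q$. By $(*)$, the transition map $z=z(\xi^1,\xi^2,\xi^3)$ and its inverse are
bounded in $C^{4,\alpha}$ near $q$. So we may replace $\xi^\beta$ by
$z^\beta(\xi^1,\xi^2,\xi^3)$ and keep a $C^{3,\alpha}$ bound for $g$.

Fix a smooth domain $\Omega$ between the half balls of radii $1$ and $2$. For small
$\sigma>0$, solve $\Delta y^a=0$ in $\sigma\Omega$ with $y^a=\xi^a$ on the boundary. After
dilating $\sigma\Omega$ to $\Omega$, the Schauder estimates give
$\|y-\xi\|_{C^{4,\alpha}}\le C\sigma$. So for a fixed small $\sigma$ the $y^a$ are harmonic
coordinates on a half ball, with $y^0=0$ and $y^\beta=z^\beta$ on $M$. They are smooth, and
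in them $g$ is bounded in $C^{3,\alpha}$ and $\hat g$ in $C^{k,\alpha}$.

Suppose now that $g$ is bounded in $C^{m,\alpha}$ in these coordinates, where $3\le m<k$. We
show that it is bounded in $C^{m+1,\alpha}$ on a smaller half ball; the proposition then
follows by induction. We use only the local Schauder estimates for the scalar operator
$\Delta=g^{ab}\p_a\p_b$ with Dirichlet or Neumann conditions \cite[Chapter 6]{GT}. Put
$N=|\nabla y^0|=(g^{00})^{1/2}$ and extend the normal by $\nu=\nabla y^0/N$.

\step{2}\emph{$\Ric$ is bounded in $C^{m-1,\alpha}$, and $H$ in $C^{m,\alpha}$.}
Let $u$ be a component of $\Ric$ in the frame $\nu,\p_1,\p_2,\p_3$. Since
$\Delta\Ric=\Rm*\Ric$, the function $\Delta u$ is an expression in the derivatives of $g$ of
order at most three. So it is bounded in $C^{m-3,\alpha}$.

The function $P|_M=\frac23H$ involves one derivative of $g$, so it is bounded in
$C^{m-1,\alpha}$. The same is true of $\widehat{\Ric}$, as $m-1\le k-2$. By
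\eqref{dirichlet}, the Dirichlet data of $\Ric(\nu,\nu)$ and $\Ric_{\beta\gamma}$ are
bounded in $C^{m-1,\alpha}$. For the remaining components, $\operatorname{div}\Ric=0$ gives
\[
\p_\nu\big(\Ric(\nu,\p_\beta)\big)=-\hat g^{\gamma\mu}\p_\gamma\Ric_{\mu\beta}+\p g*\Ric
\qquad\text{on }M,
\]
and the right side is bounded in $C^{m-2,\alpha}$. Hence $\Ric$ is bounded in
$C^{m-1,\alpha}$. By \eqref{codazzi}, $H=\frac32P|_M$ is then bounded in $C^{m,\alpha}$.

\step{3}\emph{$g$ is bounded in $C^{m+1,\alpha}$.}
In harmonic coordinates $\Delta g_{ab}=-2\Ric_{ab}+\p g*\p g$ and
$\Delta g^{ab}=2\Ric^{ab}+\p g*\p g$. By Step 2 both are bounded in $C^{m-1,\alpha}$. The
components $g_{\beta\gamma}$ have the Dirichlet data $\hat g_{\beta\gamma}$, so they are
bounded in $C^{m+1,\alpha}$.

On $M$, harmonicity gives $\nabla^2y^a(\nu,\nu)=H\p_\nu y^a-\hat\Delta y^a$. Also
$\nabla^2y^0(\nu,e)=e(N)$ for $e\in TM$. Differentiating
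$g^{0a}=\langle\nabla y^0,\nabla y^a\rangle$, we obtain
\begin{equation}\label{neumann}
\p_\nu g^{00}=2Hg^{00},\qquad
\p_\nu g^{0\beta}=2Hg^{0\beta}+\hat g^{\beta\gamma}\p_\gamma N-N\hat\Delta y^\beta .
\end{equation}
The first right side is bounded in $C^{m,\alpha}$, so $g^{00}$ and $N$ are bounded in
$C^{m+1,\alpha}$. The function $\hat\Delta y^\beta$ involves one derivative of $\hat g$, so
it is bounded in $C^{k-1,\alpha}$. Thus the second right side is now bounded in
$C^{m,\alpha}$, and $g^{0\beta}$ is bounded in $C^{m+1,\alpha}$. Since $g$ is a smooth
function of $(g_{\beta\gamma},g^{0a})$, the induction step is complete.
\end{proof}

\section{A rigidity result for the half space}\label{s:rigid}

The last paragraph of the following proof is taken from \cite[Section 5.2, Step 11]{CG}.

\begin{lemm}\label{l:half}
Let $(Z,g)$ be a complete connected scalar flat $4$-manifold, with $g$ of class $C^4$, whose
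boundary is intrinsically flat or empty. Let $\rho\in C^4(Z)$ be positive in the interior
and zero on $\p Z$, with $|\nabla\rho|\le1$. If the interior of $Z$ with the metric
$\rho^{-2}g$ is isometric to $\mathbb H^4$, then $(Z,g)$ is the closed Euclidean half space.
\end{lemm}

\begin{proof}
Let $\Phi$ be an isometry from the interior onto the Poincar\'e ball. In this model $g$ is
$v^2$ times the Euclidean metric, with $v$ positive and harmonic. By the mean value
property,
\[
\int_{S^3}\int_0^1v(s\theta)\,ds\,d\theta=2\pi^2v(0)<\infty .
\]
So some radius has finite $g$-length. As $Z$ is complete, $\p Z\ne\emptyset$.

The manifold $Z$ is simply connected and has $W=0$, so it has a developing map into $S^4$
\cite{Ku}. This map is obtained by parallel transport for the flat conformal connection,
whose coefficients involve only $g$, its Christoffel symbols and $\Ric$. It is therefore a
conformal immersion up to the boundary. By Liouville's theorem on conformal maps, it agrees
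with $\Phi$ up to a M\"obius transformation. So $\Phi$ extends to a conformal immersion of
$Z$ that maps $\p Z$ into $S^3$.

Let $\Sigma$ be a component of $\p Z$. It is complete and flat, so it is covered by $\R^3$.
By Liouville's theorem again, the conformal immersion $\R^3\to\Sigma\to S^3$ is an inverse
stereographic projection composed with a similarity. Send the omitted point to infinity and
rescale. Then $\Phi$ identifies $\operatorname{int}Z\cup\Sigma$ with the half space
$\{(w,z):w\ge0,\ z\in\R^3\}$, isometrically on $\Sigma$. In this model
\[
g=v^2(dw^2+dz^2),\qquad\rho=wv,
\]
for a new positive harmonic function $v$, continuous up to $\{w=0\}$ and equal to $1$ there.

The bound $|\nabla\rho|\le1$ gives $w\,\p_w\log(wv)\le1$, that is, $\p_wv\le0$. So
$0<v\le1$. The odd reflection of $v-1$ is a bounded harmonic function on $\R^4$, and hence
$v\equiv1$. Thus $\operatorname{int}Z\cup\Sigma$ is the Euclidean half space. It is complete
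and dense in $Z$, so it equals $Z$.
\end{proof}

\section{Proof of Theorem~\ref{thmA}}\label{s:proof}

We first recall the two results on Ricci flat spaces that exclude interior blow-up.

\begin{theo}[Bando--Kasue--Nakajima \cite{BKN}]\label{t:BKN}
A complete Ricci flat $4$-manifold with Euclidean volume growth and $\int|\Rm|^2<\infty$ is
ALE. In particular, it is diffeomorphic to the interior of a compact domain in itself.
\end{theo}

\begin{theo}[{Anderson \cite[Corollary 5.8]{An10}, Zhang \cite[Theorem 6.1]{Zh}}]\label{t:top}
No open subset of a smooth closed oriented $4$-manifold $N$ with $H_2(N,\Z)=0$ carries a
nonflat Ricci flat ALE metric.
\end{theo}

Under condition (3) this applies to the double $N$ of $X$, because of the exact sequence
\[
H_2(X,\Z)\longrightarrow H_2(N,\Z)\longrightarrow H_2(N,X,\Z)\cong H_2(X,M,\Z)\cong H^2(X,\Z).
\]

\begin{lemm}\label{l:scale}
Assume the hypotheses of Theorem~\ref{thmA}, and that each $\hat g_i$ has positive scalar
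curvature. Then $\inf_i\mathfrak r(g_i)>0$.
\end{lemm}

\begin{proof}
Suppose that $r_i=\frac23\mathfrak r(g_i)\to0$ along a subsequence. Choose a point $p_i$ at
which $g_i$ has no $2r_i$-chart, and put
\[
\bar g_i=r_i^{-2}g_i,\qquad\bar\rho_i=\rho_i/r_i,\qquad\bar P_i=r_iP_i,\qquad
\lambda_i=\bar\rho_i(p_i).
\]
Then $g_i^+=\bar\rho_i^{-2}\bar g_i$. The identities \eqref{system} and the bounds
$\bar P_i\ge0$, $|\nabla\bar\rho_i|\le1$ hold for the rescaled quantities. By
Proposition~\ref{p:reg} and Theorem~\ref{t:conv}, a subsequence of $(X,\bar g_i,p_i)$
converges in $C^{k,\alpha'}$ to a complete scalar flat limit $(X_\infty,g_\infty,p_\infty)$.
Its boundary, if any, is intrinsically flat, since the curvature of $r_i^{-2}\hat g_i$ tends
to zero. We suppress the maps $F_i$ from the notation.

It suffices to show that the limit is $\R^4$ or the Euclidean half space. Indeed, since
$k\ge4$ the convergence holds in $C^{3,\alpha}$. Euclidean coordinates centered at $p_i$,
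divided by $2$, then give a $2r_i$-chart of $g_i$ for large $i$, a contradiction. Passing to
a subsequence, there are two cases.

\medskip\noindent\emph{Type (I): $\lambda_i$ is bounded.}
Then $\bar\rho_i$ is locally bounded, and so is $d\bar P_i$ by \eqref{system}. Integrating
$\Delta\bar\rho_i=-2\bar P_i$ against a fixed bump function in the interior bounds an
average of $\bar P_i$. Hence $\bar P_i$ is locally bounded. Now \eqref{system} bounds
$\bar\rho_i$ in $C^{4,\alpha'}_{loc}$, and a subsequence converges in $C^4_{loc}$ to a
function $\rho_\infty\ge0$. This function vanishes on $\p X_\infty$ and satisfies
$|\nabla\rho_\infty|\le1$ and \eqref{system}. By the first identity in \eqref{system},
$|\nabla\rho_\infty|=1$ at every zero of $\rho_\infty$. So there is no zero in the interior.

Therefore $g_i^+$ converges in $C^4_{loc}$ on the interior to the Einstein metric
$g_\infty^+=\rho_\infty^{-2}g_\infty$. This metric is complete, because $g_\infty$ is
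complete and $|\nabla\log\rho_\infty|_+\le1$. Fix an interior point $q$. Since
$\rho_i(q)=r_i\bar\rho_i(q)\to0$, Theorem~\ref{thmB} gives $\Theta_i(q)\to1$. By \eqref{BG},
every $g_\infty^+$-ball centered at $q$ has the volume of a hyperbolic ball of the same
radius. By the equality case of the Bishop--Gromov theorem, $g^+_\infty$ is isometric to
$\mathbb H^4$. Lemma~\ref{l:half} now shows that the limit is the half space.

\medskip\noindent\emph{Type (II): $\lambda_i\to\infty$.}
Since $|\nabla\bar\rho_i|\le1$, we have $\bar\rho_i/\lambda_i\to1$ locally uniformly, and
$X_\infty$ has no boundary. Also $0\le\bar P_i\le1/\bar\rho_i\to0$ locally uniformly. Divide
the second identity in \eqref{system} by $\lambda_i$ and pass to the limit in the sense of
distributions. This gives $\Ric_{g_\infty}=0$.

The metrics $\lambda_i^2g_i^+=(\lambda_i/\bar\rho_i)^2\bar g_i$ converge locally uniformly
to $g_\infty$. By \eqref{BG} and the first inequality of Theorem~\ref{thmB},
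\[
\vol B_{g_\infty}(p_\infty,T)\ge(C_0/Y_*)^{3/2}\,\frac{\pi^2}{2}\,T^4\qquad\text{for all }T>0 .
\]
Condition (2) and conformal invariance give
$\int|\Rm_{g_\infty}|^2=\int|W_{g_\infty}|^2\le C_1$. By Theorem~\ref{t:BKN} the limit is
ALE, and so it embeds in $X$. By Theorem~\ref{t:top} it is flat. A complete flat manifold
with Euclidean volume growth is $\R^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
We may assume that $\hat g_i\to\hat g_\infty$ in $C^{k,\alpha}$.

\step{1}\emph{Reduction to $\hat R_i\ge\kappa>0$.}
The Yamabe quotient of each test function converges, so $Y(M,[\hat g_\infty])\ge C_0$.
Hence there is a smooth $\omega$ such that $e^{2\omega}\hat g_\infty$ has positive scalar
curvature. For large $i$ the metrics $e^{2\omega}\hat g_i$ have scalar curvature at least
some $\kappa>0$, and they satisfy the hypotheses of the theorem. Suppose that their adapted
metrics $g_i'$ converge after diffeomorphisms fixing $M$. By the maximum principle and the
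Schauder estimates, the harmonic functions $u_i$ in \eqref{change} then converge in
$C^{k+1,\alpha'}$ to a positive limit. So $g_i=u_i^2g_i'$ converges too. We may therefore
assume $\hat R_i\ge\kappa$.

\step{2}\emph{Convergence up to diffeomorphisms.}
By Lemma~\ref{l:scale} and Proposition~\ref{p:reg}, the sequence $(X,g_i)$ is $C^{k,\alpha}$
bounded. In particular the volumes of unit balls are bounded below. The total volume is
bounded above by Lemma~\ref{l:adapted}, so the diameters are bounded. Hence the limit in
Theorem~\ref{t:conv} is compact. Along a subsequence, the $F_i:X_\infty\to X$ are
diffeomorphisms and $F_i^*g_i$ converges in $C^{k,\alpha'}$ for all $\alpha'<\alpha$.

\step{3}\emph{Fixing the boundary.}
The maps $f_i=F_i|_{\p X_\infty}$ are isometries between two convergent sequences of
metrics. By $(*)$, a subsequence converges to a diffeomorphism in $C^{k+1,\alpha'}$ for all
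$\alpha'<\alpha$. Fix $j$ so large that $f_j\circ f_i^{-1}$ is $C^1$ close to the identity
of $M$ for all $i\ge j$. Using a fixed smooth metric on $M$, write
$f_j\circ f_i^{-1}(z)=\exp_zw_i(z)$. On a fixed collar $[0,1]\times M$ define
\[
G_i(s,z)=\big(s,\exp_z(\chi(s)w_i(z))\big),
\]
where $0\le\chi\le1$ is smooth, equal to $1$ near $0$ and to $0$ near $1$. Extend $G_i$ by
the identity. These are diffeomorphisms of $X$, and they converge in $C^{k+1,\alpha'}$ to a
diffeomorphism. Then $\Phi_i=F_i\circ F_j^{-1}\circ G_i$ fixes $M$ pointwise, and
$\Phi_i^*g_i$ converges in $C^{k,\alpha'}(X)$ for all $\alpha'<\alpha$.
\end{proof}

\begin{rema}\label{r:CN}
Condition (2) was used only to apply Theorem~\ref{t:BKN}. By Cheeger--Naber
\cite[Section 8]{CN}, every complete Ricci flat $4$-manifold with Euclidean volume growth is
ALE. If one is willing to quote this deeper result, the same proof gives
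Theorem~\ref{thmA} under conditions (1) and (3) alone. For $X=B^4$, $k\ge6$ and boundary
metrics of positive scalar curvature, that statement is due to Loren \cite{Lo}.
\end{rema}

\end{document}
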